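\documentclass[11pt,oneside,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Td}{\mathbb T_d}
\newcommand{\rot}{\textup{o}}
\newcommand{\Co}{\mathcal C_{\rot}^{h}}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\hs}{h_\star}

\begin{document}

\title{\bf\large\uppercase{Level-set percolation of the Gaussian free field on
regular trees: sharp exponential moments and cluster sizes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
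\maketitle

\begin{abstract}
We consider the cluster of the root in the level set above $h$ of the Gaussian
free field on the $d$-regular tree, $d\ge3$. For every $h\in\R$ we identify the
range in which the exponential moments of its size, restricted to finite
clusters, exist. On this entire range we find their exact asymptotics as the
value $a$ of the field at the root tends to infinity. Apart from a trivial case
their logarithm is of order $a$, but its ratio to $a$ oscillates periodically in
$\log a$ and never converges. This gives the optimal form of an estimate of
Ab\"acherli and \v{C}ern\'y. We also show that the cluster has size $n$ with
probability asymptotic to $A_h n^{-3/2}\rho_h^{-n}$, locally uniformly in $h$,
also across the critical value $\hs$. Here $\log\rho_h$ is real-analytic and
vanishes only at $\hs$, where it has a double zero. Finally, the percolation
probability is analytic on $(-\infty,\hs]$, the endpoint included.
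\end{abstract}

\section{Introduction}

This article is about the size of finite clusters in the level sets of the
Gaussian free field on a regular tree. Our aim is to replace the known bounds by
exact asymptotic formulas that are valid at all levels.

The percolation of these level sets has mostly been studied on $\mathbb Z^d$, see
for example \cite{BLM,RS,PS}. On regular trees, Sznitman \cite{Sz} described the
critical level through an eigenvalue problem, and Ab\"acherli and \v{C}ern\'y
\cite{AC} analysed the two off-critical phases. The supercritical cluster was
investigated further by Conchon-Kerjan \cite{CK1,CK2}, and the critical one by
\v{C}ern\'y and Locher \cite{CL1,CL2}. In these works the cluster is treated as a
branching process with an unbounded continuum of types, to which the classical
theory does not apply.

Let us fix the setting. For $d\ge3$, let $\Td$ be the $d$-regular tree with root
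$\rot$, and let $\Td^+$ be the subtree that remains when one of the $d$ branches
at $\rot$ is removed. Under $\PP$, let $\varphi$ be the centred Gaussian field on
$\Td$ whose covariance is the Green function of simple random walk. We write
$\PP_a$ for its law given $\varphi(\rot)=a$. For $h\in\R$, let $\Co$ be the
connected component of $\rot$ in $\{\varphi\ge h\}$, and put
\[
 N=|\Co|,\qquad T=|\Co\cap\Td^+|,\qquad
 \eta(h)=\PP[N=\infty],\qquad \eta^+(h)=\PP[T=\infty].
\]
The critical value is $\hs=\inf\{h\mid\eta(h)=0\}$. Our main object is
\begin{equation}\label{e:defg}
 g_{h,z}(a)=\EE_a\big[z^T;\,T<\infty\big],\qquad a\ge h .
\end{equation}

Theorem~6.1 of \cite{AC} states that for $h>\hs$ there is some $\delta>0$ such
that, for every $\gamma>0$ and all $a\ge h$,
\begin{equation}\label{e:AC}
 g_{h,1+\delta}(a)\le c_{h,\gamma}\exp\big(c'_{h,\gamma}a^{1+\gamma}\big).
\end{equation}
The number $\delta$ comes from a contraction argument and is not identified. At
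the critical level, it is shown in \cite{CL1} that $\eta(\hs)=0$ and that
$\PP_a[T>n]$ is asymptotic to a multiple of $n^{-1/2}$. The same paper finds the
first-order behaviour of the percolation probability as $h\uparrow\hs$.

Our first result is the optimal version of \eqref{e:AC}. For every $h\in\R$ there
is $\rho_h\in[1,\infty)$ such that, whatever $a\ge h$ and $z>0$,
\begin{equation}\label{e:range}
 g_{h,z}(a)<\infty\quad\text{if and only if}\quad z\le\rho_h .
\end{equation}
For all these $z$, except in the case $z=1$, $h\ge\hs$ where $g_{h,z}\equiv1$, we
prove that (see Theorem~\ref{t:growth})
\begin{equation}\label{e:main}
 g_{h,z}(a)\sim z^{-1/(d-2)}\exp\Big(U(a)-\frac{d}{2(d-2)}\,U'(a)^2\Big)
 \qquad\text{as }a\to\infty .
\end{equation}
Here $U=U_{h,z}$ is a $C^1$ function on $(0,\infty)$ without zeros which
satisfies $U((d-1)a)=(d-1)U(a)$. So \eqref{e:AC} holds with $\gamma=0$ for every
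$\delta$ for which the left-hand side is finite, and there is a matching lower
bound. One might expect that $a^{-1}\log g_{h,z}(a)$ then has a limit. We show
that it never does:
\begin{equation}\label{e:osc}
 \text{the function $U(a)/a$ is not constant.}
\end{equation}
For $z=1$ and $h<\hs$, these statements describe the probability of extinction
from a high initial value. The same oscillation is present in the eigenfunctions
that were bounded up to constants in \cite[Proposition~3.1]{AC}, see
Proposition~\ref{p:chi}.

Our second result is a local limit theorem. Uniformly for $h$ in compact sets, we
obtain (see Theorem~\ref{t:llt}, which also covers $T$ and $\PP_a$)
\begin{equation}\label{e:llt}
 \PP[N=n]=A_h\,n^{-3/2}\rho_h^{-n}\big(1+O(1/n)\big).
\end{equation}
The functions $h\mapsto A_h>0$ and $h\mapsto\rho_h$ are real-analytic on $\R$.
The latter decreases strictly up to $\hs$, increases strictly afterwards, and
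satisfies
\begin{equation}\label{e:rate}
 \log\rho_h=c_\star(h-\hs)^2+O(|h-\hs|^3)
\end{equation}
with an explicit $c_\star>0$ (see Theorem~\ref{t:rho}). Summing \eqref{e:llt} at
$h=\hs$ gives the tail estimate of \cite{CL1}, now with a rate. Thanks to the
uniformity, \eqref{e:llt} also describes the whole critical window
$|h-\hs|\asymp n^{-1/2}$.

Thirdly, we prove in Theorem~\ref{t:eta} that
\begin{equation}\label{e:eta}
 \text{$\eta$ and $\eta^+$, restricted to $(-\infty,\hs]$, extend analytically
 beyond $\hs$.}
\end{equation}
This strengthens the continuity results of \cite{AC,CL1}. Panagiotis and Severo
\cite{PS} proved analyticity off criticality on $\mathbb Z^d$, and on
$(-\infty,0)$ for every transient graph. They also showed that it follows on any
interval on which the capacity of finite clusters has uniformly exponential
tails. That criterion does not reach the critical point.

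Several of our arguments have classical models. For Galton--Watson trees,
\eqref{e:llt} goes back to Otter \cite{Ot}. Deriving such formulas from a
square-root singularity is standard for finite systems of equations
\cite[Chapter~VII]{FS}, and has been done for infinite systems with compact
Jacobian in \cite{DGM}. The idea of following the minimal solution of a convex
equation up to a turning point, and of using its stability for a priori bounds,
is taken from elliptic theory \cite{CR}. The recursive equation and its
linearisation were already central in \cite{AC,CL1}. Log-periodic corrections are
a familiar feature of branching processes, see \cite{BB}.

Two steps need new arguments. The first is to exclude that $g_{h,z}$ blows up, or
loses compactness at large $a$, as $z\uparrow\rho_h$. The recursive equation has
solutions of Gaussian growth on the whole line, so this is a real concern. We
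settle it in Proposition~\ref{p:apriori}. The second is \eqref{e:osc}, which we
deduce from a unique continuation property at infinity
(Proposition~\ref{p:uc}).

The article is organised as follows. Section~\ref{s:notation} introduces the
recursive equation and its linearisation. Section~\ref{s:apriori} contains the a
priori bound. In Section~\ref{s:sing} we study $\rho_h$ and the singularity of
$g_{h,z}$ at $z=\rho_h$. Section~\ref{s:size} proves \eqref{e:llt} and
\eqref{e:eta}, and Section~\ref{s:growth} proves \eqref{e:range}--\eqref{e:osc}.

\section{Notation and useful results}\label{s:notation}

Throughout we put
\[
 m=d-1,\qquad \sigma^2=\frac dm,\qquad
 \sigma_\nu^2=\frac m{m-1}=\frac{\sigma^2}{1-m^{-2}} .
\]
Let $\nu=\mathcal N(0,\sigma_\nu^2)$, with density $p_\nu$, and let $p(a,\cdot)$
be the density of $\mathcal N(a/m,\sigma^2)$. The function $p_\nu(a)p(a,y)$ is
symmetric. We write $Q_s$ for the convolution with $\mathcal N(0,s)$ and set
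\[
 Pf(a)=\int f(y)p(a,y)\,dy=Q_{\sigma^2}f(a/m),\qquad\text{so that}\quad
 P^kf(a)=Q_{\sigma_\nu^2(1-m^{-2k})}f(a/m^k).
\]
A function $f$ on $[h,\infty)$ is extended by zero to $\R$, and $\bar f$ denotes
its extension by one. Positive constants $c,C$ may change from line to line. They
depend on $d$ and on the parameters that are fixed in the statement being proved.

\subsection{The recursive equation}

The law of $\varphi(\rot)$ is $\nu$. Given the field up to some generation, the
values at the children of a vertex $x$ of that generation are independent with
density $p(\varphi(x),\cdot)$, see \cite[Section~2.1]{AC}. Splitting the cluster
at the root gives, on $[h,\infty)$,
\begin{equation}\label{e:rec}
 g_{h,z}=R_{h,z}g_{h,z},\quad\text{where }R_{h,z}f=z(P\bar f)^m,
 \qquad \EE_a[z^N;N<\infty]=z\big(P\bar g_{h,z}(a)\big)^d .
\end{equation}
These identities hold for power series in $z$, and in $[0,\infty]$ for $z>0$.

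Let $L_h=mP$, acting on $L^2([h,\infty),\nu)$. By
\cite[Propositions~3.1 and~3.3]{Sz}, this operator is self-adjoint and its norm
$\lambda_h$ is a simple eigenvalue. The normalised eigenfunction $\chi_h$ is
continuous and positive on $[h,\infty)$. The map $h\mapsto\lambda_h$ is a
decreasing homeomorphism from $\R$ onto $(0,m)$, and $\lambda_{\hs}=1$. We
abbreviate $\chi=\chi_{\hs}$ and $\langle f\rangle=\int_{\hs}^\infty f\,d\nu$.

Set $\alpha=1/(20\sigma_\nu^2)$. Let $X$ be the Banach space of continuous
functions $f:[0,\infty)\to\C$ with $\|f\|=\sup_xe^{-\alpha x^2}|f(x)|<\infty$. We
view a function $f$ on $[h,\infty)$ as an element of $X$ by means of
$x\mapsto f(h+x)$. Continuity and differentiability in $h$ always refer to this
identification. With it, $P$ acquires the kernel
\begin{equation}\label{e:shift}
 p(h+x,h+y)=p\big(x-(m-1)h,\,y\big),
\end{equation}
which is defined for all $h\in\C$. In particular, for fixed $f\in X$, the
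derivative $\partial_h$ acts on $Pf$ and $P\bar f$ as $-(m-1)\partial_x$.

\begin{lemma}\label{l:X}
Consider a product of at most $d$ factors of the form $Pf$ or $P\bar f$ with
$f\in X$. This product and its derivative in $x$ belong to $X$. The product
depends holomorphically on $h\in\C$ and on the functions $f$. It stays in a
compact subset of $X$ when these range over bounded sets.
\end{lemma}

\begin{proof}
We have $Q_{\sigma^2}[e^{\alpha(\cdot)^2}](u)=C\exp(\alpha u^2/(1-2\alpha\sigma^2))$
and $(1-2\alpha\sigma^2)^{-1}<\frac54$. By \eqref{e:shift}, each factor and its
derivative are thus bounded by $C(1+\|f\|)\exp(5\alpha x^2/(4m^2))$, locally
uniformly in $h\in\C$. Since $5d/(4m^2)\le\frac{15}{16}$, the claims follow from
Cauchy's estimates and the Arzel\`a--Ascoli theorem.
\end{proof}

If $f,f'\in X$, integration by parts gives
\begin{equation}\label{e:ibp}
 m(Pf)'=Pf'+f(h)p(\cdot,h),\qquad m(P\bar f)'=Pf'+(f(h)-1)p(\cdot,h).
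\end{equation}

\subsection{Solutions and their linearisation}

We call $(h,z,f)$ a \emph{solution} if $h\in\R$, $z>0$, $f\in X$, $f\ge0$ and
$f=R_{h,z}f$. In that case $f>0$ and $f'\in X$.

\begin{lemma}\label{l:lower}
Every solution satisfies $f(a)\ge e^{-C(1+|a|)}$ for $a\ge h$.
\end{lemma}

\begin{proof}
Let $u$ be the negative part of $\log\bar f$. From
$f\ge z(P\one_{(-\infty,h)})^m$ we get $u(a)\le C(1+a^2)$. Jensen's inequality
gives $u\le C+mPu$ on $\R$. Hence
$u(a)\le Cm^k+m^kP^ku(a)\le Cm^k(1+a^2m^{-2k})$ for all $k\ge 0$, and we choose
$m^k$ comparable to $1+|a|$.
\end{proof}

The derivative of $R_{h,z}$ at a solution is the compact operator
\begin{equation}\label{e:K}
 Kv=V\,Pv,\qquad
 V=mz(P\bar f)^{m-1}=mz^{1/m}f^{(m-1)/m}=mf/P\bar f .
\end{equation}
We denote by $\mu$ its spectral radius on $X$. The operator $K$ is symmetric for
the form $(v,w)_V=\int_h^\infty vw\,V^{-1}d\nu$, which is continuous on $X$ by
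Lemma~\ref{l:lower}. We write $\|v\|_V^2=(|v|,|v|)_V$.

\begin{lemma}\label{l:PF}
The number $\mu$ is positive and is a simple eigenvalue of $K$, with a strictly
positive eigenfunction $\psi\in X$. If $\ell$ is a positive multiple of
$(\psi,\cdot)_V$, then $\ell\circ K=\mu\ell$, and the range of $\mu-K$ is
$\ker\ell$. Moreover $\|Kv\|_V\le\mu\|v\|_V$ for all measurable $v$ with
$\|v\|_V<\infty$.
\end{lemma}

\begin{proof}
A non-zero $v\ge0$ in $X$ with compact support satisfies $Kv\ge cv$, so $\mu>0$.
The Krein--Rutman theorem gives an eigenfunction $\psi\ge0$. It is strictly
positive because the kernel of $K$ is. By symmetry, $\ell\circ K=\mu\ell$.

Suppose that $v$ is real, $Kv=\mu v$ and $\ell(v)=0$. Then $K|v|\ge\mu|v|$, and
applying $\ell$ shows that equality holds. So $v$ has constant sign, and $v=0$.
The eigenspace is therefore spanned by $\psi$, and the Fredholm alternative
identifies the range. Finally, the Cauchy--Schwarz inequality gives
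$|Kv|^2\le K\psi\cdot K(|v|^2/\psi)=\mu\psi K(|v|^2/\psi)$. Integrating against
$V^{-1}d\nu$ and using the symmetry yields the last claim.
\end{proof}

For every $h$ the triple $(h,1,1)$ is a solution, with $K=L_h$. Its eigenfunction
$\psi$ lies in $L^2(\nu)$ and is not orthogonal to $\chi_h$. Hence
$\mu=\lambda_h$ and $\psi$ is a multiple of $\chi_h$.

\begin{lemma}\label{l:comp}
Let $(h,z,f)$ be a solution, with associated $\mu$ and $\ell$.

\textup{(i)} If $(h,\tilde z,\tilde f)$ is a different solution and
$\tilde z\ge z$, then $(1-\mu)\ell(\tilde f-f)>0$.

\textup{(ii)} If $\mu\le1$, then $f'$ has everywhere the same sign as $f(h)-1$.
In particular, $f(h)=1$ forces $f\equiv1$ and $z=1$.
\end{lemma}

\begin{proof}
(i) The function $t\mapsto t^m$ is strictly convex on $(0,\infty)$. Therefore
$\tilde f-f\ge K(\tilde f-f)$, with equality everywhere only if $\tilde z=z$ and
$\tilde f=f$. Now apply $\ell$.

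(ii) By \eqref{e:ibp},
\begin{equation}\label{e:fprime}
 f'=\tfrac1mKf'+\tfrac1m(f(h)-1)\,Vp(\cdot,h).
\end{equation}
The spectral radius of $K/m$ is less than one, so this equation is solved by its
Neumann series.
\end{proof}

\section{A priori bound for stable solutions}\label{s:apriori}

The next proposition already contains the upper bound with $\gamma=0$. What
matters is that its constant does not deteriorate as $\mu$ approaches one.

\begin{proposition}\label{p:apriori}
For every compact interval $J$ there is $C$ such that all solutions with
$h\in J$, $z\ge\frac12$ and $\mu\le1$ satisfy
\[
 z\le C\qquad\text{and}\qquad f(a)\le Ce^{C(a-h)}\quad\text{for all }a\ge h .
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $d$ and $J$.

\emph{Step 1: bounds near $h$.} Let $I=[h,h+1]$ and let $a_0$ minimise $\psi$ on
$I$. Then $\psi(a_0)\ge K\psi(a_0)\ge cV(a_0)\psi(a_0)$, so $V(a_0)\le C$. On $I$
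we have $P\bar f\ge P\one_{(-\infty,h)}\ge c$. By \eqref{e:K} it follows that
$z\le C$, that $P\bar f(a_0)\le C$, and that $V\ge c$ on $I$. Since
$p(h,y)\le Cp(a_0,y)$ for $y\ge h$, we also get
$P\bar f(h)\le1+CP\bar f(a_0)\le C$. Thus $f(h)\le C$.

\emph{Step 2: an energy estimate.} For $a\ge h$ one has
$p(a,h)\le CP\one_I(a)$. By Lemma~\ref{l:PF} and Step~1,
\[
 \|Vp(\cdot,h)\|_V\le C\|K\one_I\|_V\le C\|\one_I\|_V\le C .
\]
Equation \eqref{e:fprime} now gives $\|f'\|_V\le\frac1m\|f'\|_V+C$. The left-hand
side is finite because $f'\in X$, so $\|f'\|_V\le C$. As
$V\le Cf^{(m-1)/m}$, this implies
$\int_h^\infty|(f^{d/(2m)})'|^2d\nu\le C$. By the Cauchy--Schwarz inequality,
\[
 f(a)^{d/(2m)}\le C+C\Big(\int_h^ae^{y^2/(2\sigma_\nu^2)}dy\Big)^{1/2}
 \le C(1+|a|)^{-1/2}e^{a^2/(4\sigma_\nu^2)} .
\]
Put $b=(m-1)/(2d)$ and $w(a)=e^{-ba^2}\bar f(a)$. We have shown that
\begin{equation}\label{e:wsmall}
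 0\le w(a)\le C(1+|a|)^{-m/d}\qquad\text{for all }a\in\R .
\end{equation}

\emph{Step 3: a barrier.} Completing the square shows that
\[
 p(a,y)=\sqrt m\;e^{ba^2/m-by^2}\,(2\pi d)^{-1/2}e^{-(y-a)^2/(2d)} .
\]
In terms of $w$, the equation therefore becomes translation invariant:
\begin{equation}\label{e:w}
 w=zm^{m/2}(Q_dw)^m\le C_1(Q_dw)^m\qquad\text{on }[h,\infty).
\end{equation}
Fix $\theta>0$ with $C_16^m\theta^{m-1}\le\frac12$. By \eqref{e:wsmall} there are
$A\ge\max(J\cup\{0\})$ and $M$ such that $w\le\theta$ on $[A,\infty)$ and
$w\le M$ on $\R$. Fix $t>A$ with $Me^{-(t-A)^2/(2d)}\le\theta$, and set
\[
 W(a)=e^{-b(a-t)_+^2},\qquad S=\sup_{a\ge t}\,(w(a)-\theta W(a))_+\le\theta .
\]
Then $w\le M\one_{(-\infty,A)}+\theta\one_{(-\infty,t)}+\theta e^{-b(\cdot-t)^2}+S$
on $\R$. Note that $1+2bd=m$ and $b/m<1/(2d)$. Consequently, on $[t,\infty)$, the
operator $Q_d$ maps each of the first three terms to a function bounded by
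$\theta W^{1/m}$. By \eqref{e:w},
\[
 w\le C_1\big(3\theta W^{1/m}+S\big)^m\le C_12^m\big((3\theta)^mW+S^m\big)
 \le\theta W+S/2\qquad\text{on }[t,\infty).
\]
Hence $S=0$, and $f(a)\le\theta e^{2bta}$ for $a\ge t$. On $[h,t]$ we use
\eqref{e:wsmall}.
\end{proof}

\section{Singularity of the generating function}\label{s:sing}

Write $g_{h,z}=\sum_{n\ge1}g_h^{(n)}z^n$ with $g_h^{(n)}(a)=\PP_a[T=n]$.
Comparing coefficients in \eqref{e:rec} and using Lemma~\ref{l:X}, we see by
induction that $g_h^{(n)}$ lies in $X$ and is continuous in $h$. We define
$\rho_h$ as the radius of convergence of this series in $X$. Since
$\|g_h^{(n)}\|\le1$, we have $\rho_h\ge1$. Theorem~\ref{t:llt} will show that
$\rho_h$ is also the radius of convergence at each point $a\ge h$.

\begin{theorem}\label{t:rho}
The function $h\mapsto\rho_h$ is finite and real-analytic on $\R$. Its derivative
is negative on $(-\infty,\hs)$ and positive on $(\hs,\infty)$. Moreover,
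\eqref{e:rate} holds with
\[
 c_\star=\frac{m\,\chi(\hs)^4\,p_\nu(\hs)^2}
 {2(m-1)\langle\chi\rangle\langle\chi^3\rangle}.
\]
\end{theorem}

The proof is given after three preparatory results. The first one shows that the
series stops converging exactly when stability is lost. For $|z|\le\rho_h$ we
write $K_z$ for the derivative of $R_{h,z}$ at $g_{h,z}$, and $\mu_z$ for its
spectral radius.

\begin{lemma}\label{l:fold}
Let $h\in\R$ and $\rho=\rho_h$. Then $\rho<\infty$, and the series converges in
$X$ uniformly on $\{|z|\le\rho\}$. One has $\mu_z<1$ for $0<z<\rho$, and
$\mu_\rho=1$. For $|z|=\rho$ with $z\ne\rho$, the operator $I-K_z$ is invertible.
\end{lemma}

\begin{proof}
Let $0<z<\rho$. The positive function $v=z\partial_zg_{h,z}\in X$ satisfies
$v=g_{h,z}+K_zv$. Applying $\ell$ gives $\mu_z<1$. By
Proposition~\ref{p:apriori} and monotone convergence, $\rho$ is finite,
$g_{h,\rho}(a)\le Ce^{C(a-h)}$, and $g_{h,\rho}$ solves \eqref{e:rec}. In
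particular $g_{h,\rho}$ is continuous. This bound and Dini's theorem show that
the series converges in $X$ at $z=\rho$. Its coefficients are non-negative, so it
converges uniformly on the closed disc. The spectral radius is continuous on the
set of compact operators, whence $\mu_\rho\le1$.

Now let $|z|=\rho$, $z\ne\rho$. The coefficients of $z^0$ and $z^1$ in
$P\bar g_{h,z}$ are strictly positive, so $|P\bar g_{h,z}|<P\bar g_{h,\rho}$
everywhere. If $K_zv=v\ne0$, then $|v|<K_\rho|v|$ everywhere. Applying the
functional $\ell$ of $K_\rho$ gives $\mu_\rho>1$, which is false. By compactness,
$I-K_z$ is invertible.

If $\mu_\rho<1$, then $I-K_z$ would be invertible on the whole circle. The
holomorphic implicit function theorem would continue $g_{h,z}$ across every point
of the circle, and hence to a larger disc. This contradicts the definition of
$\rho$.
\end{proof}

\begin{lemma}\label{l:cont}
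For each $h$, the triple $(h,\rho_h,g_{h,\rho_h})$ is the only solution at level
$h$ with $\mu=1$. The function $h\mapsto\rho_h$ is continuous, and
$(h,z)\mapsto g_{h,z}\in X$ is continuous on $\{h\in\R,\ |z|\le\rho_h\}$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{l:comp}(i). Let $h_k\to h$. By
Proposition~\ref{p:apriori}, the pairs $(\rho_{h_k},g_{h_k,\rho_{h_k}})$ are
bounded. By \eqref{e:rec} and Lemma~\ref{l:X} they are relatively compact. Every
limit point gives a solution at level $h$ with $\mu=1$. So
$h\mapsto(\rho_h,g_{h,\rho_h})$ is continuous. The norms
$\|\sum_{n>k}g_h^{(n)}\rho_h^n\|$ are then continuous in $h$ and decrease to zero
as $k\to\infty$. By Dini's theorem they do so locally uniformly. They dominate
the tails of the series for all $|z|\le\rho_h$, which proves the last claim.
\end{proof}

With $g=g_{h,\rho_h}$ and the corresponding $\psi$ and $\ell$, define
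\begin{equation}\label{e:B}
 B_h=\Big(\frac{2m\,\ell(g)}{(m-1)\,\ell(\psi^2/g)}\Big)^{1/2}\psi .
\end{equation}
This positive function does not depend on how $\psi$ and $\ell$ are normalised.

\begin{proposition}\label{p:sqrt}
Let $h_0\in\R$. Then $\rho_h$ is analytic at $h_0$. There is a holomorphic
$X$-valued function $G$ on a neighbourhood of $(h_0,0)$ in $\C^2$ such that
\begin{equation}\label{e:sqrt}
 g_{h,z}=G\big(h,\sqrt{1-z/\rho_h}\,\big)\qquad\text{and}\qquad
 \partial_tG(h,0)=-B_h
\end{equation}
for all real $h$ close to $h_0$ and all $z$ close to $\rho_{h_0}$ with
$|z|\le\rho_h$. Here $t$ denotes the second variable of $G$, and the square root
is the principal one.
\end{proposition}

\begin{proof}
Let $\rho,g,K,\psi,\ell$ refer to $(h_0,\rho_{h_0},g_{h_0,\rho_{h_0}})$, and
normalise so that $\ell(\psi)=1$. Consider the system
\begin{equation}\label{e:system}
 f=R_{h,z}f,\qquad \ell(f-g)=s .
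\end{equation}
Its linearisation in $(z,f)$ is
$(\dot z,v)\mapsto((I-K)v-\dot zg/\rho,\ \ell(v))$. This map is invertible by
Lemma~\ref{l:PF}, since $\ell(g)>0$. Near the base point, the solutions of
\eqref{e:system} are thus given by holomorphic functions $z=Z(h,s)$ and
$f=F(h,s)$, which are real for real arguments.

Differentiate in $s$ at $(h_0,0)$ and apply $\ell$. This yields $\partial_sZ=0$,
and then $\partial_sF=\psi$. By \eqref{e:K} and $K\psi=\psi$, the second
derivative of $R_{h_0,\rho}$ at $g$ in the direction $\psi$ equals
$(m-1)\psi^2/(mg)$. A second differentiation therefore gives
\begin{equation}\label{e:Zss}
 \partial_s^2Z(h_0,0)=-\rho\,\frac{(m-1)\,\ell(\psi^2/g)}{m\,\ell(g)}<0 .
\end{equation}
So the equation $\partial_sZ(h,s)=0$ has a unique small root $s(h)$, and this
root is holomorphic in $h$.

For real $h$ near $h_0$, Lemma~\ref{l:cont} shows that
$(\rho_h,g_{h,\rho_h})=(Z,F)(h,s)$ for some small $s$. Differentiate
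$F=R_{h,Z}F$ in $s$ at this point and apply the functional $\ell$ belonging to
it. As $\mu=1$ there, we find $\partial_sZ=0$. Hence $s=s(h)$, and
$\rho_h=Z(h,s(h))$ is analytic. We use this formula also for complex $h$.

By \eqref{e:Zss} we can write $Z(h,s)=\rho_h(1-(s-s(h))^2\Theta(h,s))$, with
$\Theta$ holomorphic and $\Theta(h_0,0)=-\partial_s^2Z(h_0,0)/(2\rho)>0$. Take
$t=(s(h)-s)\sqrt{\Theta(h,s)}$ as a new coordinate in place of $s$, and let
$G(h,t)=F(h,s)$. Then $Z=\rho_h(1-t^2)$ and $\partial_tG(h_0,0)=-B_{h_0}$.

For $(h,z)$ as in the statement, Lemma~\ref{l:cont} gives $g_{h,z}=G(h,t)$,
where $t^2=1-z/\rho_h$ and $t$ is continuous in $z$. For real $z<\rho_h$ we have
$\ell(g_{h,z})<\ell(g_{h,\rho_h})$, that is, $s<s(h)$ and $t>0$. So $t$ is the
principal root. Finally, $\partial_tG(h,0)$ is determined by the functions
$g_{h,z}$. Repeating the argument with $h$ as the base point shows that it equals
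$-B_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rho}]
Finiteness and analyticity have been shown. The solution $(\hs,1,1)$ has $\mu=1$.
By Lemma~\ref{l:cont}, $\rho_{\hs}=1$ and $g_{\hs,1}\equiv1$, the latter in
agreement with \cite{CL1}. For $h>\hs$ we have $g_{h,1}\equiv1$ and
$\mu_1=\lambda_h<1$, so $\rho_h>1$. For $h<\hs$ we have $\mu_1\le1<\lambda_h$, so
$g_{h,1}\not\equiv1$. Lemma~\ref{l:comp}(i) with $\tilde f\equiv1$ then gives
$\mu_1<1$, and again $\rho_h>1$.

If $h\ge\hs$, then $g_{h,z}(h)-1$ has the sign of $z-1$. If $h<\hs$, then
$g_{h,z}(h)\ne1$ for all $z\in(0,\rho_h]$, by Lemma~\ref{l:comp}(ii). By
continuity in $z$, we get $g_{h,z}(h)<1$ on this range. Using
Lemma~\ref{l:comp}(ii) once more, we conclude that for $0<z\le\rho_h$
\begin{equation}\label{e:sign}
 g_{h,z}'>0\ \text{ if }h>\hs\text{ and }z>1,\qquad
 g_{h,z}'<0\ \text{ if }h<\hs\text{ or }z<1 .
\end{equation}
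Next, differentiate $g=R_{h,\rho_h}g$, where $g=g_{h,\rho_h}$, with respect to
$h$. By \eqref{e:shift}, $(I-K)\partial_hg=(\rho_h'/\rho_h)g-(m-1)g'$. Hence
$\rho_h'/\rho_h=(m-1)\ell(g')/\ell(g)$, and \eqref{e:sign} gives the sign of
$\rho'_h$.

To compute $c_\star$, use the proof of Proposition~\ref{p:sqrt} with $h_0=\hs$,
$\psi=\chi$ and $\ell=\langle\chi\,\cdot\,\rangle$. The constant solution shows
that $Z(h,0)=1$ and $F(h,0)\equiv1$ for all $h$. Consequently
$(I-L_h)\partial_sF(h,0)$ is the constant function $\partial_sZ(h,0)$.
Differentiating in $h$ at $\hs$ and applying $\ell$, we obtain from
\eqref{e:shift}
\[
 \langle\chi\rangle\,\partial_h\partial_sZ(\hs,0)
 =-\ell\big((\partial_hL_h)\chi\big)=(m-1)\langle\chi\chi'\rangle .
\]
By \eqref{e:ibp}, $\chi'=P\chi'+\chi(\hs)p(\cdot,\hs)$. Integrating against
$\chi\,d\nu$ and using $P\chi=\chi/m$ on $[\hs,\infty)$ gives
$(m-1)\langle\chi\chi'\rangle=\chi(\hs)^2p_\nu(\hs)$. Together with
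\eqref{e:Zss}, this shows that
\[
 Z(h,s)=1+\frac{\chi(\hs)^2p_\nu(\hs)}{\langle\chi\rangle}(h-\hs)s
 -\frac{(m-1)\langle\chi^3\rangle}{2m\langle\chi\rangle}s^2
 +O\big(|h-\hs|^3+|s|^3\big).
\]
Evaluating at the critical point $s=s(h)$ yields \eqref{e:rate}.
\end{proof}

\section{Cluster size and percolation probability}\label{s:size}

We now draw two consequences from the expansion \eqref{e:sqrt}.

\begin{theorem}\label{t:llt}
Let $J$ be a compact interval. Uniformly in $h\in J$, $a\ge h$ and $n\ge1$,
\begin{align*}
 \PP_a[T=n]&=\frac{n^{-3/2}\rho_h^{-n}}{2\sqrt\pi}
 \Big(B_h(a)+O\big(n^{-1}e^{\alpha(a-h)^2}\big)\Big),\\
 \PP_a[N=n]&=\frac{n^{-3/2}\rho_h^{-n}}{2\sqrt\pi}
 \Big(\frac dm\,B_h(a)\,P\bar g_{h,\rho_h}(a)
 +O\big(n^{-1}e^{\alpha(a-h)^2}\big)\Big).
\end{align*}
In particular \eqref{e:llt} holds, with the positive real-analytic function
\[
 A_h=\frac{d}{2m\sqrt\pi}\int_h^\infty B_h\,P\bar g_{h,\rho_h}\,d\nu .
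\]
\end{theorem}

\begin{remark}
At $h=\hs$, formula \eqref{e:B} reads
$B_{\hs}=(2m\langle\chi\rangle/((m-1)\langle\chi^3\rangle))^{1/2}\chi$. Summation
gives $\PP_a[T>n]\sim B_{\hs}(a)/\sqrt{\pi n}$, with the same constant as in
\cite{CL1}. If $n\to\infty$ and $n|h-\hs|^3\to0$, then
\[
 \PP[N=n]\sim A_{\hs}\,n^{-3/2}\exp\big(-c_\star n(h-\hs)^2\big).
\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:llt}]
By compactness it suffices to treat $h$ close to a given $h_0$. Near
$z=\rho_{h_0}$ we use Proposition~\ref{p:sqrt}. At the other points of the circle
$|z|=\rho_{h_0}$ we use Lemmas~\ref{l:fold} and~\ref{l:cont} and the implicit
function theorem. Finitely many of the resulting neighbourhoods cover the circle.
So there is $\varepsilon>0$ such that, for $|h-h_0|<\varepsilon$, the function
$\zeta\mapsto g_{h,\rho_h\zeta}$ extends holomorphically to
$\Omega=\{|\zeta|<1+\varepsilon\}\setminus[1,\infty)$. The extension is bounded
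uniformly in $h$ and equals $G(h,\sqrt{1-\zeta})$ near $1$. By Taylor's formula,
\[
 g_{h,\rho_h\zeta}=g_{h,\rho_h}-B_h\sqrt{1-\zeta}
 +\tfrac12\partial_t^2G(h,0)(1-\zeta)+O(|1-\zeta|^{3/2})
\]
in $X$, uniformly in $\zeta\in\Omega$ and $h$.

We apply the transfer theorem \cite[Theorem~VI.3]{FS} in the following form. If
a holomorphic function on $\Omega$ is bounded by $M|1-\zeta|^{3/2}$, then its
$n$-th Taylor coefficient is at most $C_\varepsilon Mn^{-5/2}$ in modulus. The
$n$-th coefficient of $-\sqrt{1-\zeta}$ is $n^{-3/2}/(2\sqrt\pi)+O(n^{-5/2})$.
This proves the first formula.

By \eqref{e:rec} and Lemma~\ref{l:X}, the generating function of $N$ has an
expansion of the same type. With $g=g_{h,\rho_h}$, the coefficient of
$-\sqrt{1-\zeta}$ in it is $d\,g\,PB_h$. Since $KB_h=B_h$, formula \eqref{e:K}
shows that this equals $\frac dmB_hP\bar g$.

Finally, the functionals $v\mapsto\int_0^\infty v(x)p_\nu(h+x)\,dx$ on $X$ depend
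holomorphically on $h\in\C$. Applying them gives \eqref{e:llt} and the
analyticity of $A_h$.
\end{proof}

\begin{theorem}\label{t:eta}
There is $\varepsilon>0$ such that $\eta$ and $\eta^+$ coincide on
$(-\infty,\hs]$ with real-analytic functions on $(-\infty,\hs+\varepsilon)$.
\end{theorem}

\begin{proof}
By \eqref{e:rec},
\[
 \eta^+(h)=\int_h^\infty(1-g_{h,1})\,d\nu,\qquad
 \eta(h)=\int_h^\infty\big(1-(P\bar g_{h,1})^d\big)\,d\nu .
\]
It is therefore enough to prove the claim for $h\mapsto g_{h,1}\in X$. For
$h<\hs$ we have $\rho_h>1$, so $I-K_1$ is invertible. Analyticity at $h$ then
follows from Lemma~\ref{l:cont} and the implicit function theorem. Near $\hs$,
Theorem~\ref{t:rho} gives $1-1/\rho_h=(h-\hs)^2k(h)^2$ with $k$ analytic and
positive. By \eqref{e:sqrt}, $g_{h,1}=G(h,(\hs-h)k(h))$ for $h\le\hs$ close to
$\hs$. The right-hand side is analytic in a full neighbourhood of $\hs$.
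\end{proof}

\section{Asymptotic behaviour of the exponential moments}\label{s:growth}

We come to the sharp form of \eqref{e:AC}.

\begin{theorem}\label{t:growth}
Let $h\in\R$ and $z>0$. If $z>\rho_h$, then $g_{h,z}(a)=\infty$ for all $a\ge h$.
If $z\le\rho_h$ and $(h,z)\notin[\hs,\infty)\times\{1\}$, then $g_{h,z}$ is
finite, and there is $U\in C^1((0,\infty))$ with $U(ma)=mU(a)$ such that
\begin{equation}\label{e:growth}
 \log g_{h,z}(a)=U(a)-\frac{\log z+\frac d2\,U'(a)^2}{m-1}+o(1)
 \qquad\text{as }a\to\infty .
\end{equation}
The function $U(a)/a$ is not constant. It is strictly positive if $h>\hs$ and
$z>1$, and strictly negative in the remaining cases.
\end{theorem}

\begin{remark}
The function $U(a)/a$ is continuous and periodic in $\log a$. For $h>\hs$ and
$0<\delta\le\rho_h-1$ we thus obtain
\[
 ce^{ca}\le\EE_a\big[(1+\delta)^T\big]\le Ce^{Ca}\qquad\text{for all }a\ge h,
\]
while the expectation is infinite for every larger $\delta$. By \eqref{e:rec},
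the corresponding quantity for the full cluster is
$\EE_a[z^N;N<\infty]=z^{-1/m}g_{h,z}(a)^{d/m}$.
\end{remark}

The assertions on finiteness follow from Lemma~\ref{l:fold} and
Theorem~\ref{t:llt}. We prove \eqref{e:growth} in Section~\ref{ss:asym} and the
last two assertions in Section~\ref{ss:osc}. In both, we fix $h$ and
$z\le\rho_h$ as in the theorem and write $g=g_{h,z}$ and $u=\log g$.

\subsection{Existence of the periodic profile}\label{ss:asym}

The following lemma says that $u$ is almost affine on bounded windows far to the
right. Its second part uses the weighted distance from the proof of Harris'
theorem by Hairer and Mattingly \cite{HM}.

\begin{lemma}\label{l:slow}
The function $u'$ is bounded on $[h,\infty)$. For all large $A$ and all
$a,a'\ge A$,
\[
 |u'(a)-u'(a')|\le CA^{-c}(1+|a-a'|)\qquad\text{and}\qquad
 |u'(ma)-u'(a)|\le Ca^{-c}.
\]
\end{lemma}

\begin{proof}
We have $|\log\bar g(y)|\le C(1+|y|)$. This follows from Lemma~\ref{l:lower} and
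Proposition~\ref{p:apriori}, or from $g\le1$ if $z<\frac12$. Consider the
probability measures
\[
 \pi_a(dy)=\bar g(y)p(a,y)\,dy/P\bar g(a),\qquad a\ge h .
\]
Their densities are at most $e^{C(1+|a|+|y|)}p(a,y)$. So for large $a$, the
integral of $1+|y|$ against $\pi_a$ outside $I_a=[a/(2m),3a/4]$ is at most
$e^{-ca^2}$. Direct differentiation gives
$u'(a)=\sigma^{-2}\int(y-a/m)\,\pi_a(dy)=O(1+|a|)$. On the other hand, by
\eqref{e:ibp},
\begin{equation}\label{e:harm}
 u'(a)=\int_h^\infty u'\,d\pi_a+\frac{(g(h)-1)p(a,h)}{P\bar g(a)}
 =\int_{I_a}u'\,d\pi_a+O(e^{-ca^2}).
\end{equation}
Thus $\sup_{[h,4A/3]}|u'|\le\sup_{[h,A]}|u'|+Ce^{-cA^2}$ for large $A$, and $u'$
is bounded.

It follows that $|\log\bar g(y)-\log\bar g(a/m)|\le C(1+|y-a/m|)$. The density of
$\pi_a$ therefore lies within the factors $e^{\pm C(1+|y-a/m|)}$ of $p(a,y)$. Let
$(Y,Y')$ be a maximal coupling of $\pi_a$ and $\pi_{a'}$. There are constants
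$C_0,c_0$, independent of $a$ and $a'$, such that
\[
 \EE|Y-Y'|\le\tfrac12|a-a'|+C_0,\qquad
 \PP[Y=Y']\ge c_0\quad\text{if }|a-a'|\le4C_0 .
\]
Put $\theta=c_0/(6C_0)$ and $\mathsf d(y,y')=\one_{\{y\ne y'\}}(1+\theta|y-y'|)$.
If $|a-a'|\ge4C_0$, then $\EE\,\mathsf d(Y,Y')\le1+\frac34\theta|a-a'|$. If
$|a-a'|\le4C_0$, then $\EE\,\mathsf d(Y,Y')\le1-c_0/2$. In both cases
$\EE\,\mathsf d(Y,Y')\le(1-c)\,\mathsf d(a,a')$.

Let $\Delta(A)<\infty$ be the Lipschitz constant of $u'$ on $[A,\infty)$ with
respect to $\mathsf d$. By \eqref{e:harm},
$\Delta(2mA)\le(1-c)\Delta(A)+Ce^{-cA^2}$ for large $A$. Hence
$\Delta(A)\le CA^{-c}$, which is the first inequality. The second follows from
the first and from \eqref{e:harm} at the point $ma$, because
$\int|y-a|\,\pi_{ma}(dy)\le C$.
\end{proof}

\begin{proof}[Proof of \eqref{e:growth}]
By Lemma~\ref{l:slow}, the limit $D(a)=\lim_ku'(m^ka)$ exists locally uniformly
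on $(0,\infty)$. It is bounded and continuous, $D(ma)=D(a)$, and
$u'(a)-D(a)\to0$ as $a\to\infty$. Define $U(a)=\int_0^aD(y)\,dy$ and $r=u-U$.
Then $U(ma)=mU(a)$ and $r(a)=o(a)$.

For fixed $y$, Lemma~\ref{l:slow} gives $u(a+y)-u(a)-D(a)y\to0$. By dominated
convergence, $P\bar g(ma)/g(a)=e^{\sigma^2D(a)^2/2}+o(1)$. Since $m\sigma^2=d$,
equation \eqref{e:rec} becomes
\[
 r(ma)=mr(a)+\log z+\tfrac d2D(a)^2+o(1).
\]
As $r(a)=o(a)$, we have
$r(a)=\sum_{k\ge0}m^{-k-1}\big(mr(m^ka)-r(m^{k+1}a)\big)$. Inserting the previous
display and using $D(m^ka)=D(a)$ proves \eqref{e:growth}.
\end{proof}

\subsection{The profile is not linear}\label{ss:osc}

The equation $f=z(Pf)^m$ on the whole line has exponential solutions. If $U$ were
linear, $g$ would be asymptotic to one of them. We show that this would force the
two functions to be equal. We start with a one-sided form of Hardy's uncertainty
principle \cite{Ha}, proved by the usual Phragm\'en--Lindel\"of argument.

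\begin{lemma}\label{l:hardy}
Let $\Phi$ be continuous on the closed first quadrant and holomorphic in its
interior. Assume that $|\Phi(\zeta)|\le Ce^{C(\operatorname{Re}\zeta)^2}$ there,
and that $|\Phi(t)|\le Ce^{-ct^2}$ for $t\ge0$. Then $\Phi\equiv0$.
\end{lemma}

\begin{proof}
For $k>0$, choose $\vartheta\in(\pi/4,\pi/2)$ so close to $\pi/2$ that
$C\cos^2\vartheta+c\cos2\vartheta+k\sin2\vartheta\le0$. The function
$\Phi(\zeta)e^{(c-ik)\zeta^2}$ is bounded by $C$ on the rays of argument $0$ and
$\vartheta$. It has order at most two and $\vartheta<\pi/2$. By the
Phragm\'en--Lindel\"of principle it is bounded by $C$ between the rays. Hence
$|\Phi(te^{i\pi/4})|\le Ce^{-kt^2}$ for every $k$, and $\Phi$ vanishes on a ray.
\end{proof}

\begin{proposition}\label{p:uc}
Let $v:\R\to\R$ be measurable, with $|v(x)|\le Ce^{C|x|}$ and $v(x)\to0$ as
$x\to+\infty$. If $|v-mPv|\le C(Pv)^2$ on some half-line $[x_1,\infty)$, then
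$v=0$ almost everywhere on $\R$.
\end{proposition}

\begin{proof}
Rescale space so that $\sigma_\nu=1$. Put $\varepsilon=m^{-2}$,
$\tau=1-\varepsilon\ge\frac34$ and $v_s=Q_sv$. Then $Pv(mx)=v_\tau(x)$. We will
show that
\[
 H=Q_\tau|v_1|
\]
decays too fast for $v$ to be non-zero. Note that $H$ is bounded on $[0,\infty)$
and grows at most exponentially at $-\infty$.

\emph{Step 1: smoothing the equation.} For all $x\in\R$ we have
\[
 |v(mx)-mv_\tau(x)|\le C_1v_\tau(x)^2+\omega(x),\qquad
 \omega(x)=Ce^{C|x|}\one_{\{x\le C\}} .
\]
Applying $Q_\varepsilon$ gives
$m|v_1(t)|\le|v_1(mt)|+Q_\varepsilon[C_1v_\tau^2+\omega](t)$. Applying $Q_\tau$
to this, and writing $R=(m^2-1)\tau$, we get
\begin{equation}\label{e:uc1}
 mH(t)\le Q_RH(mt)+C_1Q_1[v_\tau^2](t)+Q_1\omega(t).
\end{equation}

\emph{Step 2: absorbing the quadratic term.} Let $\delta=1/(4C_1)$. Write
$v=v^{\mathrm l}+v^{\mathrm r}$, where $v^{\mathrm l}=v\one_{(-\infty,A)}$ and $A$
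is so large that $|v^{\mathrm r}|\le\delta$. Let $\xi,\xi'$ be independent
standard Gaussian variables, and $\Xi=\xi+\sqrt\tau\,\xi'$. Given $\Xi$, the
variable $\xi$ is Gaussian with mean $\Xi/(1+\tau)$ and variance
$\tau/(1+\tau)$. This variance exceeds $\varepsilon$ by some $s>0$, since
$\frac37>\frac14$. Therefore
\begin{align*}
 Q_1[v_\tau v^{\mathrm r}_\tau](t)
 &=\EE\big[v_\tau(t+\xi)\,v^{\mathrm r}(t+\Xi)\big]
 =\EE\Big[Q_sv_1\Big(t+\frac{\Xi}{1+\tau}\Big)v^{\mathrm r}(t+\Xi)\Big]\\
 &\le\delta\,Q_{s+1/(1+\tau)}|v_1|(t)=\delta H(t).
\end{align*}
Moreover $v_\tau^2\le(v^{\mathrm l}_\tau)^2+2v_\tau v^{\mathrm r}_\tau$. So
\eqref{e:uc1} and $m\ge2$ give
\begin{equation}\label{e:uc2}
 \tfrac32H(t)\le Q_RH(mt)+Q_1\big[C_1(v^{\mathrm l}_\tau)^2+\omega\big](t).
\end{equation}

\emph{Step 3: a barrier.} Let $S=1+\frac34\tau$ and $W(t)=e^{-t^2/(2S)}$. We have
$(v^{\mathrm l}_\tau)^2(x)+\omega(x)\le Ce^{C|x|-x_+^2/\tau}$. For $t\ge0$, the
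last term in \eqref{e:uc2} is thus at most $Ce^{Ct-t^2/(2+\tau)}\le CW(t)$. Since
$m^2/R=\tau^{-2}\ge1$, we also have $Q_R[H\one_{(-\infty,0)}](mt)\le CW(t)$.
Hence, for some $C_2$,
\[
 \tfrac32H(t)\le Q_R[H\one_{[0,\infty)}](mt)+C_2W(t)\qquad\text{for }t\ge0 .
\]
From $S\ge\tau$ we get $S+R\le m^2S$, and so $Q_RW(mt)\le W(t)$. Let
$M=\sup_{t\ge0}(H(t)-2C_2W(t))_+$, which is finite. The last display gives
$H\le2C_2W+\frac23M$ on $[0,\infty)$. Thus $M=0$, and
\[
 |v_{1+\tau}(t)|\le H(t)\le2C_2e^{-t^2/(2S)}\qquad\text{for }t\ge0 .
\]

\emph{Step 4: conclusion.} Consider the entire function
\[
 \Phi(\zeta)=e^{\zeta^2/(2+2\tau)}v_{1+\tau}(\zeta)
 =c\int v(y)\,e^{-y^2/(2+2\tau)}e^{\zeta y/(1+\tau)}\,dy .
\]
Because $S<1+\tau$, it satisfies the assumptions of Lemma~\ref{l:hardy}, and so
it vanishes identically. On the imaginary axis it is, up to scaling, the Fourier
transform of $v(y)e^{-y^2/(2+2\tau)}$. Hence $v=0$ almost everywhere.
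\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:growth}]
Suppose that $U(a)=\beta a$ for some $\beta\in\R$. By \eqref{e:growth}, $g$ is
asymptotic to
\[
 E(a)=\big(ze^{d\beta^2/2}\big)^{-1/(m-1)}e^{\beta a}.
\]
This function satisfies $E=z(PE)^m$ on $\R$. Define $x_0$ by
$x_0=x_0/m+\beta\sigma^2$, and let $v(x)=(\bar g/E)(x+x_0)-1$. Tilting the
Gaussian kernel by $e^{\beta y}$ shifts its mean by $\beta\sigma^2$. Therefore
$P\bar g(x+x_0)=PE(x+x_0)\,(1+Pv(x))$, and \eqref{e:rec} turns into
\[
 1+v=(1+Pv)^m\qquad\text{on }[h-x_0,\infty).
\]
Both $v$ and $Pv$ tend to zero at $+\infty$, and $v$ grows at most exponentially.
Proposition~\ref{p:uc} gives $\bar g=E$ almost everywhere. As $\bar g=1$ on
$(-\infty,h)$, it follows that $E\equiv1$ and $g\equiv1$. This contradicts
\eqref{e:sign}, so $U(a)/a$ is not constant.

In particular $D\not\equiv0$. By \eqref{e:sign}, we have $D\ge0$ if $h>\hs$ and
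$z>1$, and $D\le0$ in the other cases. Since $D(ma)=D(a)$, the integral
$U(a)=\int_0^aD$ has the stated strict sign for every $a>0$.
\end{proof}

\subsection{Oscillation of the eigenfunctions}

Let $\kappa=1-\log_m\lambda_h>0$. By \cite[Proposition~3.1]{AC}, the ratio
$\chi_h(a)/a^\kappa$ lies between two positive constants for large $a$.
Lemma~\ref{l:hardy} shows that this ratio has no limit either.

\begin{proposition}\label{p:chi}
For every $h\in\R$ there is a continuous function $\Psi:(0,\infty)\to(0,\infty)$
with $\Psi(ma)=m^\kappa\Psi(a)$ such that $\chi_h(a)\sim\Psi(a)$ as $a\to\infty$.
The function $\Psi(a)/a^\kappa$ is not constant.
\end{proposition}

\begin{proof}
On $\R$ we have $\chi_h=m^\kappa P\chi_h-f$, where
$f=m^\kappa\one_{(-\infty,h)}P\chi_h$ is bounded, non-negative and not zero. Put
$s_k=\sigma_\nu^2(1-m^{-2k})$ and $Q=Q_{\sigma_\nu^2}$. Iterating $k$ times gives
\[
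 m^{-k\kappa}\chi_h(m^ka)=Q_{s_k}\chi_h(a)
 -\sum_{j=1}^km^{-j\kappa}Q_{s_{k-j}}f(m^ja).
\]
As $k\to\infty$, the right-hand side converges locally uniformly on $(0,\infty)$
to
\[
 \Psi(a)=Q\chi_h(a)-\sum_{j\ge1}m^{-j\kappa}Qf(m^ja).
\]
This limit is continuous and has the stated scaling property. It is positive by
the lower bound of \cite{AC} just quoted, and so $\chi_h\sim\Psi$.

Suppose that $\Psi(a)=c_1a^\kappa$, and let
$\Phi(\zeta)=e^{\zeta^2/(2\sigma_\nu^2)}(Q\chi_h(\zeta)-c_1\zeta^\kappa)$. On the
first quadrant, $|\Phi(\zeta)|\le Ce^{C(\operatorname{Re}\zeta)^2}$. Since $f$ is
bounded and supported in $(-\infty,h]$, we have for $t>0$
\[
 0<\Phi(t)=e^{t^2/(2\sigma_\nu^2)}\sum_{j\ge1}m^{-j\kappa}Qf(m^jt)
 \le C\exp\Big(Ct-\frac{(m^2-1)t^2}{2\sigma_\nu^2}\Big).
\]
This contradicts Lemma~\ref{l:hardy}.
\end{proof}

We close with two questions that the above leaves open. Theorem~\ref{t:llt} gives
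the leading term only when $a$ is small compared with $\sqrt{\log n}$, and it
would be interesting to describe $\PP_a[T=n]$ when $a$ and $n$ are of the same
order. Also, our proof of \eqref{e:osc} is by contradiction and gives no estimate
for the amplitude of the oscillations of $U(a)/a$.

\end{document}
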